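# Agnostic policy learning without a simulator: Sharp non-asymptotic theory via the spanning capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many episodes from an arbitrary Markov decision process are needed to compete with the best policy in a given class $\Pi$. With a simulator, the answer is governed by a combinatorial parameter of $\Pi$ called the spanning capacity. It has been open whether this parameter yields even a quasi-polynomial guarantee without a simulator. We prove that it does, and we determine the order of the exponent. For spanning capacity at most $C$, horizon $H$ and accuracy $\varepsilon$, a two-stage importance weighting procedure uses $(CH/\varepsilon)^{O(1+\ell)}\log|\Pi|$ episodes, where $\ell\asymp\log C/\log\log(CH/\varepsilon)$. Nothing else is assumed about the class or the dynamics. A minimax lower bound shows that the exponent $\ell$ is of optimal order, even with two actions and constant accuracy.

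## 1 Introduction

A basic task in reinforcement learning is to do nearly as well as the best member of a given class of policies, with no model of the environment. This is the sequential analogue of agnostic classification. In classification, the VC dimension tells us which classes can be learned, and one would like a parameter that plays the same role for policies.

We consider a finite state space $\mathbb X$, divided into disjoint layers $\mathbb X_1,\dots,\mathbb X_H$, and a finite action space $\mathbb A$. A Markov decision process (MDP) draws an initial state $X_1\in\mathbb X_1$. At layer $h$, the learner chooses an action $A_h$. It then observes a reward $Y_h\ge0$ and a state $X_{h+1}\in\mathbb X_{h+1}$, whose joint law depends only on $(X_h,A_h)$. We assume that $\sum_hY_h\le1$ almost surely, however the actions are chosen. The value $J(\pi)$ of a policy is its expected total reward.

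The learner is given a class $\Pi$ of policies $\pi:\mathbb X\to\mathbb A$. It has *online* access to the MDP, meaning that every episode starts from the initial distribution. It must return a policy $\widehat\pi$, not necessarily in $\Pi$, such that
$$
\mathbb P\Big[J(\widehat\pi)\ge\max_{\pi\in\Pi}J(\pi)-\varepsilon\Big]\ge1-\delta\qquad\text{for every MDP.}\tag{1}
$$
Let $n(\Pi;\varepsilon,\delta)$ be the smallest number of episodes for which this is possible.

Jia, Li, Rakhlin, Sekhari and Srebro [JLR+23] proposed the following parameter. When the initial state and the transitions are deterministic, each policy visits one state-action pair per layer. The *spanning capacity* is
$$
\mathfrak C(\Pi):=\max_{h}\ \max_{\text{deterministic MDPs}}\ \big|\{(x,a):\text{some }\pi\in\Pi\text{ visits }(x,a)\text{ at layer }h\}\big|.\tag{2}
$$
It covers several familiar cases:

- **Contextual bandits:** if $H=1$, then $\mathfrak C(\Pi)\le|\mathbb A|$.
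- **Tabular problems:** every class satisfies $\mathfrak C(\Pi)\le|\mathbb A|\max_h|\mathbb X_h|$.
- **Sparse interventions:** if $\mathbb A=\{0,1\}$ and each policy plays $1$ in at most $k$ layers, then $\mathfrak C(\Pi)\le(H+1)^k$.

Given a simulator that can be queried at any state, the sample complexity is of order $\mathfrak C(\Pi)/\varepsilon^2$, up to a factor $H\log|\Pi|$ [JLR+23]. The same paper shows that no polynomial bound holds under online access. Two questions remain.

- Does the spanning capacity alone give a useful online guarantee? Li [Li25, Question 5.1] asks whether it gives a quasi-polynomial one.
- If so, what is the correct exponent? In particular, does the superpolynomial cost disappear at constant accuracy?

We answer both. For an integer $C\ge\max\{2,\mathfrak C(\Pi)\}$, define
$$
D:=\log_2(CH/\varepsilon)\qquad\text{and}\qquad\ell:=\frac{\log C}{\log D}.\tag{3}
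$$
Theorem 1 shows that every class can be learned from $(CH/\varepsilon)^{O(1+\ell)}\log(|\Pi|/\delta)$ episodes. Theorem 2 shows that some classes need $(CH/\varepsilon)^{\Omega(\ell)}$ episodes, once $\ell$ exceeds a constant and $H\ge\ell D$.

Our approach has a parallel in the analysis of off-policy estimation by Mou, Wainwright and Bartlett [MWB22]. In their one-step problem with known propensities, a first-stage fit improves on importance weighting when the outcome class can be learned. If the class instead shatters many more states than are sampled, then random signs attached to those states make the fit useless, and the importance weights must be paid in full.

A similar dichotomy appears at each layer of our problem, with a first stage that fits the behavioral policy rather than the outcome. If the candidate policies can be split at many distinct states, we pay an importance weight, and the spanning capacity limits how often this happens. Otherwise, their actions can be predicted at all but a few states. Our lower bound uses random signs on a large state space to force the learner to pay these weights.

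**Related work:** Importance weighting with random actions learns any class at a cost exponential in $H$ [KMN99]. Classical policy search methods avoid this cost by assuming an exploratory reset distribution and a completeness property of the class [KL02, BKNS03]. The papers [MFR24, KLS25] study what other forms of resets provide. Xie et al. [XFB+23] give polynomial online bounds under coverability, an instance-dependent version of (2), but require a Bellman-complete class of value functions.

The closest work is [JLR+23]. Its online upper bound needs an additional "sunflower" property of $\Pi$. Its online lower bound is of order $\varepsilon^{-k}$ for certain classes of capacity $H^{O(k)}$. This exceeds every fixed power of $H^k$ only when $1/\varepsilon$ is superpolynomial in $H$. We know of no earlier online bound in terms of $(\mathfrak C(\Pi),H,\varepsilon,\log|\Pi|)$ alone that is subexponential in $H$.

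Several of our tools have known antecedents. The potential in Section 2.2 is a variant of the mistake-tree recursions of Littlestone [Lit88], and we use it to weight actions as in universal coding [Sht87]. Describing a hypothesis by its mistakes, and guessing when they occur, is standard in sample compression and agnostic online learning [FW95, BPS09]. Evaluating a policy through a Markov reward process on a small set of states is taken from [JLR+23]. The outer loop grows a policy cover as in [AHKS20, AFK24], and it terminates by a coverability argument in the style of [XFB+23]. Our lower bound extends the lock construction of [JLR+23]; see also [SDM+21].

**Notation:** Throughout, $\varepsilon\in(0,1/8]$ and $\delta\in(0,1/4]$. Thus $D\ge4$, and $C=D^\ell$. Logarithms without a subscript are natural. We write $d_h^\pi$ for the law of $X_h$ under $\pi$. For $V\subseteq\Pi$, let $V[x,a]:=\{\pi\in V:\pi(x)=a\}$. The set $\mathbb A(x):=\{\pi(x):\pi\in\Pi\}$ has at most $C$ elements, because a deterministic MDP can send every policy to $x$. We add a layer $0$ with a single state $x_0$, a single action and no reward.

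## 2 Non-asymptotic upper bounds

### 2.1 Some intuition

A small spanning capacity does not by itself make importance weights small. With one state per layer and two actions, the class of all policies has capacity $2$, yet it produces $2^H$ action sequences. This class is easy for a different reason: its states recur, so their transitions can be estimated directly.

We therefore cut trajectories at frequently visited states, which we call *anchors*, and use importance weighting only between consecutive anchors. The behavioral policy may then fail at any $C$ states of a layer, since each of them is either an anchor or rarely visited. Disagreements that occur at $C$ or more states of a layer cannot be ignored in this way. However, they can be placed on distinct states of a deterministic MDP, so they count toward the spanning capacity.

### 2.2 A randomized behavioral policy

Fix the parameters
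$$
\eta:=D^{-1/2},\qquad R:=\Big\lceil\frac{16CH^2}{\varepsilon}\Big\rceil,\qquad\beta:=\frac{\varepsilon}{96CH^2R}.\tag{4}
$$

**The potential.** Call a layer $h\in\{1,\dots,H\}$ *wide* if $|\mathbb X_h|\ge C$, and *narrow* otherwise. A *block* is a maximal interval $\{i,\dots,j\}$ of wide layers. On each block, set $\Phi_{j+1}(V):=\mathbf 1\{V\ne\emptyset\}$. For $h=j,\dots,i$, define
$$
\begin{aligned}
S_h(V,x)&:=\sum_{a\in\mathbb A}\Phi_{h+1}(V[x,a]),\\
\Phi_h(V)&:=\max\Big\{\Phi_{h+1}(V),\ \text{the $C$-th largest entry of }\big(S_h(V,x)\big)_{x\in\mathbb X_h}\Big\}.
\end{aligned}\tag{5}
$$
Using the $C$-th largest entry, rather than the largest, is what ties this potential to the spanning capacity.

**Lemma 1.** *If $i$ is the first layer of a block, then $\Phi_i(\Pi)\le C$.*

The proof appears in Section 4.2.

For a wide layer $h$ and a nonempty set $V\subseteq\Pi$, we use the following terms.

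- A state $x\in\mathbb X_h$ is *regular* if $S_h(V,x)\le\Phi_h(V)$. The other states form a set $F_h(V)$, which has at most $C-1$ elements by (5).
- An action $a$ is *popular* at a regular state $x$ if $\Phi_{h+1}(V[x,a])\ge\eta\,\Phi_h(V)$. A regular state has at most $1/\eta$ popular actions.
- The layer is *contested* if some regular state has at least two popular actions. In that case we fix one such state $x^*_h(V)$.
- For $\pi\in V$, the set $E_h(V,\pi)$ consists of the regular states $x$ at which $\pi(x)$ is not popular.

**Drawing a policy.** Given distributions $\widehat\mu_h$ on $\mathbb X_h$, we draw a random policy $b:\mathbb X\to\mathbb A$ and denote its law by $q$. Each block $\{i,\dots,j\}$ is treated independently, starting from $V_i=\Pi$. At layer $h$ we make one of two moves, with the terms above referring to $V_h$.

- *Jump*, with probability $1/(2H)$. Draw $x\sim\widehat\mu_h$, draw $u$ uniformly from $\{\pi(x):\pi\in V_h\}$, and set $V_{h+1}=V_h[x,u]$. For every $x'\in\mathbb X_h$, draw $b(x')$ uniformly from $\mathbb A(x')$.
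- *Routine move*, otherwise. If the layer is contested, take $x=x_h^*(V_h)$, draw $u$ with probability proportional to $\Phi_{h+1}(V_h[x,u])$, and set $V_{h+1}=V_h[x,u]$. If it is not contested, set $V_{h+1}=V_h$. In both cases, at every regular state $x'$ that has a popular action, draw $b(x')$ uniformly from the popular actions.

All draws use fresh randomness. At all remaining states, including those in narrow layers, $b$ plays a fixed action. The *script* of a block records the type of each move and the pairs $(x,u)$.

**The guided script.** For each $\pi\in\Pi$ we define a second law on scripts. If $\widehat\mu_h(E_h(V_h,\pi))\ge\beta$, it jumps, with $x$ drawn from $\widehat\mu_h$ conditioned on $E_h(V_h,\pi)$. Otherwise, it makes a routine move. It always takes $u=\pi(x)$, so that $\pi\in V_h$ throughout.

For a state $x$ in a wide layer $h$, define
$$
e^\pi(x):=\mathbb P_{\text{guided}}\big[\text{the move at $h$ is routine and }x\in F_h(V_h)\cup E_h(V_h,\pi)\big].
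$$
On narrow layers, set $e^\pi(x):=1$. The anchors and the *bad set* of $\pi$ are
$$
Z:=\{x_0\}\cup\bigcup_{h=1}^H\{x\in\mathbb X_h:\widehat\mu_h(x)\ge2\beta\},\qquad B^\pi:=\Big\{x\notin Z:e^\pi(x)>\frac1{2H}\Big\}.\tag{6}
$$
We always have $|Z|\le H/\beta$. All of these objects can be computed from $\Pi$ and $(\widehat\mu_h)_h$.

### 2.3 A two-stage procedure and its guarantee

The procedure keeps a list $\Psi$ of policies, which initially holds one arbitrary member of $\Pi$. Let $\mu_h$ be the average of $d_h^\pi$ over $\pi\in\Psi$. The following steps are repeated for at most $R$ rounds, with fresh data in each round. The sample sizes $n_1$ and $n_2$ are given in (10).

**Step I: Fit the behavioral policy.** Separately for each layer $h$, run $n_1$ episodes with policies drawn uniformly from $\Psi$. Let $\widehat\mu_h$ be the empirical law of $X_h$ in these episodes. Form $q$, $Z$ and the sets $B^\pi$.

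**Step II: Weight by the known propensities.** For each anchor $z\in\mathbb X_h$, run $n_2$ episodes that follow a uniformly drawn member of $\Psi$ up to layer $h$. Whenever $X_h=z$, play a uniform action from $\mathbb A(z)$, and then follow a fresh draw $b\sim q$.

For such an episode and any $\pi\in\Pi$, let $\tau$ be the first layer after $h$ with $X_\tau\in Z\cup B^\pi$. Set $\tau=H+1$ if there is none. Define the weight
$$
W^\pi:=\frac{|\mathbb A(z)|\cdot\mathbf 1\{A_t=\pi(X_t)\text{ for }h\le t<\tau\}}{q\{b:\ b(X_t)=\pi(X_t)\text{ for }h<t<\tau\}}.\tag{7}
$$
Over the episodes that reached $z$, average the quantities
$$
W^\pi\mathbf 1\{X_\tau=z'\}\ \ (z'\in Z),\qquad W^\pi\sum_{h\le t<\tau}Y_t,\qquad W^\pi\mathbf 1\{X_\tau\in B^\pi\}.
$$
Call the averages $\widehat P^\pi(z,z')$, $\widehat c^\pi_1(z)$ and $\widehat c^\pi_2(z)$, and set them to zero if no episode reached $z$. Working backward through the layers, compute
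$$
\widehat v^\pi_k(z):=\min\Big\{1,\ \widehat c^\pi_k(z)+\sum_{z'\in Z}\widehat P^\pi(z,z')\,\widehat v^\pi_k(z')\Big\}\qquad\text{for }k=1,2.\tag{8}
$$
Then $\widehat J(\pi):=\widehat v_1^\pi(x_0)$ estimates the value of $\pi$, and $\widehat\kappa(\pi):=\widehat v_2^\pi(x_0)$ estimates the probability that $\pi$ visits its bad set.

**Stopping rule.** If some $\pi$ has $\widehat\kappa(\pi)>\varepsilon/4$, append one such policy to $\Psi$ and begin a new round. Otherwise, stop. The output is a maximizer of the last estimate $\widehat J$.

**Theorem 1.** *There is a universal constant $c$ such that, for every class with $\mathfrak C(\Pi)\le C$, the procedure uses at most*
$$
\Big(\frac{CH}{\varepsilon}\Big)^{c(1+\ell)}\log\frac{|\Pi|}{\delta}\tag{9}
$$
*episodes. In every MDP, with probability at least $1-\delta$, its estimates satisfy $\max_{\pi\in\Pi}|\widehat J(\pi)-J(\pi)|\le\varepsilon/2$. In particular, $n(\Pi;\varepsilon,\delta)$ is at most (9).*

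Section 4 contains the proof.

The bound does not involve the numbers of states and actions. It is polynomial whenever $C$ is at most a fixed power of $\log(H/\varepsilon)$. Together with an elementary lower bound, it controls the sample complexity of every individual class.

**Corollary 1.** *For every class $\Pi$, taking $C=\max\{2,\mathfrak C(\Pi)\}$, we have*
$$
\frac{\mathfrak C(\Pi)}2-1\ \le\ n(\Pi;\varepsilon,\delta)\ \le\ \Big(\frac{CH}{\varepsilon}\Big)^{c(1+\ell)}\log\frac{|\Pi|}{\delta}.
$$

The left inequality is verified in Appendix B. Consider a sequence of classes for which $\log|\Pi|$ is quasi-polynomial in $H$. By Corollary 1, the online sample complexity is quasi-polynomial in $H/\varepsilon$ if and only if the spanning capacity is quasi-polynomial in $H$.

## 3 Minimax lower bounds

We next show that the exponent in Theorem 1, including its iterated logarithm, is of the right order.

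**Theorem 2.** *Suppose that $(C,H,\varepsilon)$ satisfy $\ell\ge1000$ and $H\ge\ell D$. Then there are a state space and a class $\Pi$ with two actions, with $\mathfrak C(\Pi)\le C$ and $\log_2|\Pi|\le\ell D$, such that*
$$
n(\Pi;\varepsilon,1/4)\ \ge\ \Big(\frac{CH}{\varepsilon}\Big)^{\ell/1000}.
$$

Section 5 contains the proof. We have not optimized the constants.

When $\ell<1000$, Theorem 1 already gives a polynomial bound. A condition of the form $H\gtrsim\ell D$ is also needed. Indeed, with two actions, Hoeffding's inequality shows that importance weighting with uniformly random actions uses only $O(4^H\varepsilon^{-2}\log(|\Pi|/\delta))$ episodes.

Each of $C$, $H$ and $1/\varepsilon$ appears in the base of the lower bound. For instance, take $\varepsilon=1/8$ and $H=\lceil\log_2^2C\rceil$. Theorem 2 then gives $\exp\{\Omega(\log^2C/\log\log C)\}$, which rules out any guarantee of the form $(H/\varepsilon)^{O(\log C)}\log|\Pi|$. At constant accuracy, the two theorems combine as follows.

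**Corollary 2.** *Let $C\ge H$, with $H$ larger than a universal constant. Let $n^*(C,H)$ be the supremum of $n(\Pi;1/8,1/4)$ over all state spaces and all two-action classes with $\mathfrak C(\Pi)\le C$ and $|\Pi|\le2^H$. Up to universal constant factors,*
$$
\log n^*(C,H)\ \asymp\ \min\Big\{H,\ \frac{\log^2C}{\log\log C}\Big\}.
$$

This is also derived in Appendix B. Thus the worst-case cost is subexponential in the horizon exactly when $\log C=o(\sqrt{H\log H})$.

## 4 Proofs of upper bounds

### 4.1 Proof of Theorem 1

Set $\delta':=\delta/(2R)$ and $\xi:=\varepsilon\beta/(32H^2)$, and define
$$
\begin{aligned}
\Gamma&:=4C\Big(\frac{2HC^2}{\beta}\Big)^{2\ell}\eta^{-(\log C)/\eta},&\qquad n_1&:=\Big\lceil\Big(\frac{16HC}{\beta}\Big)^4\log\frac{|\Pi|}{\delta'}\Big\rceil,\\
n_0&:=\Big\lceil\Big(\frac{C\Gamma}{\xi}\Big)^2\log\frac{12H^2|\Pi|}{\beta^2\delta'}\Big\rceil,&\qquad n_2&:=\lceil2n_0/\beta\rceil.
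\end{aligned}\tag{10}
$$
Within a round, let $\kappa(\pi)$ be the probability that $\pi$ visits $B^\pi$. Let $J^-(\pi)$ be the expected reward that it collects before its first such visit, counting the whole episode if there is none. Since the total reward lies in $[0,1]$,
$$
0\le J(\pi)-J^-(\pi)\le\kappa(\pi).\tag{11}
$$
We need three lemmas about a single round. Probabilities are conditional on all earlier rounds.

**Lemma 2.** *Let $\pi\in\Pi$, and let $x_h,\dots,x_{h'}$ be states in consecutive layers, none of them in $Z\cup B^\pi$. Then $q\{b:\ b(x_t)=\pi(x_t)\text{ for }h\le t\le h'\}\ge1/\Gamma$.*

**Lemma 3.** *With probability at least $1-\delta'$ over Step I, every anchor $z\in\mathbb X_h$ satisfies $\mu_h(z)\ge\beta$, and $\mu_h(B^\pi)\le6CH\beta$ for all $h$ and all $\pi\in\Pi$.*

**Lemma 4.** *Suppose that the conclusion of Lemma 3 holds. With probability at least $1-\delta'$ over Step II, every $\pi\in\Pi$ satisfies $|\widehat J(\pi)-J^-(\pi)|\le\varepsilon/8$ and $|\widehat\kappa(\pi)-\kappa(\pi)|\le\varepsilon/8$.*

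We first deduce the theorem. With probability at least $1-\delta$, the conclusions of Lemmas 3 and 4 hold in every round that is run. We work on this event.

**Accuracy.** When the stopping condition is met, every $\pi$ has $\kappa(\pi)\le3\varepsilon/8$. Lemma 4 and (11) then give $|\widehat J(\pi)-J(\pi)|\le\varepsilon/2$.

**Termination.** Define
$$
U(\Psi):=\sum_{h=1}^H\sum_{x\in\mathbb X_h}\max_{\pi\in\Psi}d_h^\pi(x).
$$
Lemma 7 in Appendix A gives $U(\Psi)\le CH$. Suppose that a round appends $\pi$. Then $\kappa(\pi)\ge\varepsilon/8$, so $d_h^\pi(B^\pi)\ge\varepsilon/(8H)$ for some layer $h$. Consequently, $U$ increases by at least
$$
\sum_{x\in B^\pi\cap\mathbb X_h}\Big(d_h^\pi(x)-\max_{\pi'\in\Psi}d_h^{\pi'}(x)\Big)\ \ge\ \frac{\varepsilon}{8H}-|\Psi|\,\mu_h(B^\pi)\ \ge\ \frac{\varepsilon}{8H}-6RCH\beta\ =\ \frac{\varepsilon}{16H}.
$$
Initially $U=H$. If all $R$ rounds appended a policy, we would have $U\ge H+CH$, a contradiction. Hence the stopping condition is met.

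**Number of episodes.** The procedure uses at most $R(Hn_1+Hn_2/\beta)$ episodes. The quantities $C$, $H$, $R$, $1/\beta$ and $1/\xi$ are all $2^{O(D)}$. Since $\log C=\ell\log D$, we also have
$$
\log\Gamma=\log(4C)+2\ell\log\frac{2HC^2}{\beta}+\frac{\ell}{2}\sqrt D\,\log^2D=O\big((1+\ell)D\big).
$$
Substituting into (10) gives the bound (9). ∎

### 4.2 Proof of Lemma 1

Let the block be $\{i,\dots,j\}$. We build a deterministic MDP one layer at a time, together with partitions $\mathcal V_i,\dots,\mathcal V_{j+1}$ of $\Pi$ into nonempty cells. We maintain two properties. First, $|\mathcal V_h|\le C$. Second, the cell of $\mathcal V_h$ containing $\pi$ is determined by the state-action pair that $\pi$ visits at layer $h-1$. To begin, let $\mathcal V_i=\{\Pi\}$ and choose the earlier transitions arbitrarily.

Given $\mathcal V_h$, call a cell $V$ *active* if $\Phi_h(V)>\Phi_{h+1}(V)$. By (5), an active cell has at least $C$ states $x$ with $S_h(V,x)\ge\Phi_h(V)$. Declare these states admissible for $V$. For an inactive cell, declare every state of $\mathbb X_h$ admissible; there are at least $C$ of them because the layer is wide.

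Since $|\mathcal V_h|\le C$, we can greedily assign distinct admissible states $x_V$ to the cells. By the second property, we can choose the transitions into layer $h$ so that every policy in $V$ arrives at $x_V$.

Form $\mathcal V_{h+1}$ by splitting each active cell into the nonempty sets $V[x_V,a]$ and keeping the inactive cells. Because the states $x_V$ are distinct, the new cell of a policy is determined by the pair it visits at layer $h$. Definition (2) therefore gives $|\mathcal V_{h+1}|\le\mathfrak C(\Pi)\le C$, and both properties persist.

By construction, the sum $\sum_{V\in\mathcal V_h}\Phi_h(V)$ is nondecreasing in $h$. It equals $\Phi_i(\Pi)$ at $h=i$, and it equals $|\mathcal V_{j+1}|\le C$ at $h=j+1$. ∎

### 4.3 Proof of Lemma 2

Every state in a narrow layer lies in $Z\cup B^\pi$. The given states therefore lie in a single block $\{i,\dots,j\}$. Fix a script $\sigma$ for this block that has positive probability under the guided law for $\pi$, and write $\varphi_t:=\Phi_t(V_t)$.

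**Counting the moves.** Each move changes the potential in one of three ways.

- At a jump, the sampled state lies in $E_t(V_t,\pi)$, so $\varphi_{t+1}<\eta\varphi_t$.
- At a contested routine move, the state $x=x_t^*(V_t)$ is regular and has a popular action other than $\pi(x)$. Hence $\varphi_{t+1}\le S_t(V_t,x)-\eta\varphi_t\le(1-\eta)\varphi_t$.
- At any other routine move, $\varphi_{t+1}\le\varphi_t$ by (5).

Lemma 1 gives $\varphi_i\le C$, and $\varphi_{j+1}=1$ because $\pi\in V_{j+1}$. So the number $k_1$ of jumps and the number $k_2$ of contested routine moves satisfy
$$
k_1\le\frac{\log C}{\log(1/\eta)}=2\ell,\qquad k_2\le\frac{\log C}{\eta}.\tag{12}
$$

**Comparing the two laws.** Consider the ratio of the probability of $\sigma$ under the unguided law to its probability under the guided law. A jump contributes a factor of at least
$$
\frac1{2H}\cdot\widehat\mu_t(E_t(V_t,\pi))\cdot\frac1C\ \ge\ \frac{\beta}{2HC}.
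$$
Each routine move contributes $1-1/(2H)$, and the product of these factors is at least $1/2$. A contested routine move contributes the further factor $\varphi_{t+1}/S_t(V_t,x)\ge\varphi_{t+1}/\varphi_t$. Since $\varphi_t$ is nonincreasing, the product of these further factors is at least $\varphi_{j+1}/\varphi_i\ge1/C$. Thus
$$
\mathbb P[\sigma]\ \ge\ \frac1{2C}\Big(\frac{\beta}{2HC}\Big)^{k_1}\,\mathbb P_{\text{guided}}[\sigma].\tag{13}
$$

**Agreement with $\pi$.** Call $\sigma$ *good* if $x_t\notin F_t(V_t)\cup E_t(V_t,\pi)$ at every $t\in\{h,\dots,h'\}$ where its move is routine. Since $e^\pi(x_t)\le1/(2H)$ for each $t$, the good scripts have guided probability at least $1/2$.

Given a good script, the actions $b(x_t)$ are independent. Each one equals $\pi(x_t)$ with probability at least $1/C$ at a jump, and at least $\eta$ at a contested routine move. At any other routine move, $\pi(x_t)$ is the only popular action, so agreement is certain. The probability of agreement at all the given states is therefore at least $C^{-k_1}\eta^{k_2}$.

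Multiplying by (13), using (12) and summing over good scripts gives the lower bound
$$
\frac12\cdot\frac1{2C}\Big(\frac{\beta}{2HC^2}\Big)^{2\ell}\eta^{(\log C)/\eta}=\frac1\Gamma.\qquad∎
$$

### 4.4 Proof of Lemma 3

For a wide layer $h$, let $\mathcal E_h$ be the family of all sets $E_h(V_h,\pi)$, where $\pi\in\Pi$ and $V_h$ can occur in a guided script for $\pi$. At each layer, a guided script either makes its unique routine move or jumps using one of at most $n_1$ states. Hence $|\mathcal E_h|\le|\Pi|(n_1+1)^H$. Moreover, $\mathcal E_h$ depends only on the samples for layers before $h$, so it is independent of $\widehat\mu_h$.

Let $\mathscr G$ be the event that, in every layer, $|\widehat\mu_h(E)-\mu_h(E)|\le\beta$ for all $E\in\mathcal E_h$ and all singletons $E$. For $\mathcal E_h$ we use Hoeffding's inequality and a union bound. For singletons, we order $\mathbb X_h$ arbitrarily and use the Dvoretzky–Kiefer–Wolfowitz inequality [Mas90]. It states that the empirical distribution function deviates anywhere by more than $s$ with probability at most $2e^{-2n_1s^2}$. Taking $s=\beta/2$ gives
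$$
\mathbb P[\mathscr G^c]\le2H|\Pi|(n_1+1)^He^{-2n_1\beta^2}+2He^{-n_1\beta^2/2}\le\delta',
$$
where the last step uses the choice of $n_1$ in (10).

On $\mathscr G$, every anchor has mass at least $\beta$, and every other state has mass less than $3\beta$. At a routine move of a guided script we have $\widehat\mu_h(E_h(V_h,\pi))<\beta$, and so $\mu_h(E_h(V_h,\pi))<2\beta$. Since $|F_h(V_h)|\le C-1$, averaging over guided scripts yields
$$
\sum_{x\in\mathbb X_h\setminus Z}\mu_h(x)\,e^\pi(x)\ \le\ 3\beta(C-1)+2\beta\ \le\ 3C\beta.
$$
The same bound holds in a narrow layer, which has fewer than $C$ states. Markov's inequality and (6) now give $\mu_h(B^\pi)\le6CH\beta$. ∎

### 4.5 Proof of Lemma 4

Run $\pi$ from an anchor $z\in\mathbb X_h$, and define $\tau$ as in Step II. Let $P^\pi(z,z')$, $c_1^\pi(z)$ and $c_2^\pi(z)$ be the expectations of $\mathbf 1\{X_\tau=z'\}$, $\sum_{h\le t<\tau}Y_t$ and $\mathbf 1\{X_\tau\in B^\pi\}$, respectively.

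Consider a trajectory from $z$ to layer $\tau$ whose actions agree with $\pi$. Since $b$ is drawn independently of the environment, the likelihood of this trajectory in Step II, relative to its likelihood under $\pi$, is
$$
|\mathbb A(z)|^{-1}\,q\{b:\ b(X_t)=\pi(X_t)\text{ for }h<t<\tau\}.
$$
The states strictly between layers $h$ and $\tau$ avoid $Z\cup B^\pi$, so Lemma 2 shows that this ratio is at least $1/(C\Gamma)$. The terms averaged in Step II are therefore unbiased for $P^\pi(z,z')$, $c_1^\pi(z)$ and $c_2^\pi(z)$, and they lie in $[0,C\Gamma]$.

Since $\mu_h(z)\ge\beta$, the Chernoff bound shows that at least $n_0$ episodes reach $z$, except with probability $e^{-n_0/4}$. Given which episodes reach $z$, their continuations are i.i.d. There are at most $|\Pi||Z|(|Z|+2)\le3|\Pi|H^2/\beta^2$ averages. By Hoeffding's inequality, all of them have error at most $\xi$, except with probability
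$$
\frac H\beta e^{-n_0/4}+\frac{6|\Pi|H^2}{\beta^2}\exp\Big(-\frac{2n_0\xi^2}{C^2\Gamma^2}\Big)\le\delta'.
$$

Starting from $z$, let $v_1^\pi(z)$ be the expected reward of $\pi$ before it visits $B^\pi$, and let $v_2^\pi(z)$ be the probability of such a visit. Both lie in $[0,1]$. The Markov property gives
$$
v_k^\pi(z)=c_k^\pi(z)+\sum_{z'\in Z}P^\pi(z,z')\,v_k^\pi(z').
$$
Compare this identity with (8). Since $\widehat v_k^\pi\in[0,1]$ and $\sum_{z'}P^\pi(z,z')\le1$, the error at $z$ is at most $(|Z|+1)\xi$ plus the largest error at an anchor in a later layer. The error at $x_0$ is therefore at most $(H+1)(|Z|+1)\xi\le\varepsilon/8$. Finally, $v_1^\pi(x_0)=J^-(\pi)$ and $v_2^\pi(x_0)=\kappa(\pi)$. ∎

## 5 Proofs of minimax lower bounds

### 5.1 Proof of Theorem 2

As in [JLR+23], each policy holds a key that fits a small fraction of a large collection of locks. We add two features that make this fraction much smaller than $\varepsilon$. A policy may choose among several locks, and it gets many attempts per episode. The attempts are separated by layers with only two states, so repeating them does not increase the spanning capacity.

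Set
$$
\begin{gathered}
t:=\lfloor\ell/10\rfloor,\qquad m:=\lfloor tD/20\rfloor,\qquad N:=2^m,\qquad p:=2^{-D/8},\\
g:=\lfloor\tfrac14\log_2C\rfloor,\qquad w:=2^g,\qquad T:=\Big\lfloor\frac{H}{1+g+m}\Big\rfloor.
\end{gathered}
$$
We have $D\ge\log_2C=\ell\log_2D\ge2\ell$, and hence $1+g+m\le\ell D\le\min\{H,D^2\}$. It follows that $T\ge H/(2D^2)$. Also $w\ge C^{1/4}/2$ and $p\ge\varepsilon/(C^{1/8}H)$. Using $C=D^\ell$ and $\ell\ge1000$, we obtain
$$
pwT\ge\frac{\varepsilon\,D^{\ell/8}}{4D^2}\ge16\varepsilon,\qquad m\ge\frac{\ell D}{200}-\frac D{10}\ge4D.\tag{14}
$$

**Lemma 5.** *There is a relation "$\theta$ fits $j$" between keys $\theta\in\{0,1\}^m$ and locks $j\in\{1,\dots,N\}$ with two properties. Every key fits at least $pN/2$ locks. For any $t$ distinct locks, fewer than $t$ keys fit all of them.*

We prove this in Appendix A.

**States and policies.** The actions are $0$ and $1$. Every layer contains a state $\mathsf{off}$. The first $T(1+g+m)$ layers form $T$ stages, and any later layers contain only $\mathsf{off}$. Apart from $\mathsf{off}$, a stage consists of the following layers and states:

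- a *gate* layer with one state $\mathsf{on}$;
- *door* layers $i=1,\dots,g$, with states $(\mathbf j,u)$, where $\mathbf j$ is a tuple of $w$ locks indexed by $\{0,1\}^g$ and $u\in\{0,1\}^{i-1}$;
- *lock* layers $i=1,\dots,m$, with states $(j,y)$, where $j$ is a lock and $y\in\{0,1\}$.

The class is $\Pi=\{\pi_\theta:\theta\in\{0,1\}^m\}$. Every policy plays $0$ at $\mathsf{on}$ and $\mathsf{off}$. In door layer $i$, the policy $\pi_\theta$ plays bit $i$ of the index of the first lock in $\mathbf j$ that $\theta$ fits, or $0$ if there is none. In lock layer $i$, it plays $\theta_i$ if $\theta$ fits $j$, and $0$ otherwise.

**Lemma 6.** *This class satisfies $\mathfrak C(\Pi)\le C$.*

We prove this in Section 5.2.

**The problem instances.** An instance is indexed by a key $\theta$ and by bits $\zeta_{h,j}$, one for each lock layer $h$ and each lock $j$. It starts at $\mathsf{on}$.

From $\mathsf{on}$, it draws a tuple $\mathbf j$ of independent uniform locks and moves to $(\mathbf j,\emptyset)$. The door actions are appended to $u$, and together they select one lock $j$ from $\mathbf j$.

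In the lock layers, a status bit starts at $s_1=\mathbf 1\{\theta\text{ fits }j\}$. If the action in lock layer $i$ is $a$, the status becomes $s_{i+1}=s_i\mathbf 1\{a=\theta_i\}$. When lock layer $i$ is layer $h$ of the MDP, the state there is $(j,\,s_i\oplus\zeta_{h,j})$. For fixed $\zeta$ the state determines the status, so the dynamics are Markov.

If $s_{m+1}=1$, the reward is $1$ and the process moves to $\mathsf{off}$, where it stays. Otherwise it moves to the next $\mathsf{on}$ state, or to $\mathsf{off}$ after the last stage. All other rewards are zero.

The policy $\pi_\theta$ earns the reward as soon as a tuple contains a lock that $\theta$ fits. By Lemma 5 and (14),
$$
J(\pi_\theta)\ge1-(1-p/2)^{wT}\ge1-e^{-8\varepsilon}\ge4\varepsilon.\tag{15}
$$

**Indistinguishability.** Draw $\theta$ and all the bits $\zeta_{h,j}$ independently and uniformly. Suppose that a learner satisfies (1) with $\delta=1/4$ using $n$ episodes. Run its output policy for one more episode. By (15), this last episode earns a reward with probability at least $\frac34\cdot3\varepsilon\ge2\varepsilon$.

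Now consider a reference environment with the same gates and doors. It shows a fresh uniform bit $y$ in every lock layer, never pays a reward, and always continues to the next stage. The learner's interaction with it is independent of $\theta$.

We couple the two interactions, using the same tuples and the same randomness for the learner. At the first visit to a pair $(h,j)$, the bit $\zeta_{h,j}$ is uniform and independent of $\theta$ and the past. We may therefore choose it so that the displayed bit equals the reference bit. The interactions then coincide unless one of two events occurs in the reference run: some lock is drawn twice, or the actions in the lock layers of some stage spell $\theta$.

There are $M:=(n+1)Tw$ draws of locks. The first event has probability at most $M^2/(2N)$. The second has probability at most $(n+1)T/N$, by the independence from $\theta$. Since the reference run pays nothing, we conclude that $2\varepsilon\le2M^2/N$. Together with (14), this gives
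$$
n+1\ \ge\ \frac{\sqrt{\varepsilon N}}{Tw}\ \ge\ \frac{\varepsilon\sqrt N}{HC}\ =\ 2^{m/2-D}\ \ge\ 2^{(\ell/400-1.05)D}.
$$
For $\ell\ge1000$, this implies $n\ge2^{\ell D/1000}=(CH/\varepsilon)^{\ell/1000}$. Finally, $\log_2|\Pi|\le m\le\ell D$. ∎

### 5.2 Proof of Lemma 6

Fix any deterministic MDP on this state space, and fix a stage. At most two state-action pairs are reached in its gate layer. The number of reached pairs at most doubles from one layer to the next. So each door layer has at most $2w$ reached pairs, and at most $2w$ states are reached in the first lock layer. Call these states *roots*.

Fix a root, and consider the policies that pass through it. A *zero-path* is the path through the remaining lock layers obtained by playing $0$ repeatedly from some state. The *list* of a policy at lock layer $i$ records the distinct locks at which it has played $1$ in earlier lock layers of this stage, in order of first occurrence. Its key fits every lock on its list.

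Suppose that a policy has a given list of length $k<t$. Either it has not yet played $1$, or it last did so at one of the $2mk$ states of this stage belonging to the listed locks. It therefore lies on one of at most $2mk+1\le3mt$ zero-paths, and the list determines these paths. The next entry of its list must be the lock of one of the at most $3m^2t$ states on these paths. By induction, at most $(3m^2t)^k$ lists of length $k\le t$ occur.

Now fix a lock layer. The policies whose lists have fewer than $t$ entries reach at most
$$
\sum_{k<t}(3m^2t)^k\cdot3mt\ \le\ (3m^2t)^t
$$
states in it. Every other policy has a key that fits the first $t$ locks on its list. By Lemma 5, there are at most $(t-1)(3m^2t)^t$ such policies.

Summing over roots and actions, at most $4wt(3m^2t)^t$ pairs are reached in any lock layer, and this bound also covers all other layers. Since $t\le D/20$ and $m\le D^2/400$, we have $4t\le D$ and $3m^2t\le D^5$. Therefore
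$$
\mathfrak C(\Pi)\le C^{1/4}D^{6t}\le C^{1/4}D^{6\ell/10}\le C.\qquad∎
$$

## 6 Discussion

We have shown that the spanning capacity determines the online sample complexity of every policy class up to quasi-polynomial factors. We have also identified the worst-case exponent up to a universal constant. The iterated logarithm in this exponent comes from balancing two costs. Guessing a policy's action at a sampled state costs $O(D)$ bits and divides the potential by $\sqrt D$. A move at a contested layer costs much less, but it may reduce the potential only by a factor $1-1/\sqrt D$.

Three questions remain.

- Classes with the same capacity can have superpolynomially different online sample complexities. Our results do not provide a finer parameter that characterizes each class up to polynomial factors.
- Our guarantees are statistical. We know of no efficient way to compute the potential (5) from an optimization oracle for $\Pi$.
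- We have treated classes of deterministic policies. Randomized policies may call for a scale-sensitive version of (2), analogous to the fat-shattering dimension used in [MWB22].

## A Proofs of auxiliary results

The following fact is due to [JLR+23]. We include its short proof.

**Lemma 7.** *In every MDP and every layer $h$, we have $\sum_{x\in\mathbb X_h}\max_{\pi\in\Pi}d_h^\pi(x)\le\mathfrak C(\Pi)$.*

*Proof.* Draw an initial state, and independently draw one successor for every state-action pair. This produces a random deterministic MDP in which $\pi$ visits $x$ with probability $d_h^\pi(x)$. Hence $\max_\pi d_h^\pi(x)$ is at most the probability that some policy in $\Pi$ visits $x$. Summing these probabilities over $x$ gives the expected number of visited states, which is at most $\mathfrak C(\Pi)$. ∎

*Proof of Lemma 5.* Let each key fit each lock independently with probability $p$. By (14), we have $pN\ge\sqrt N$ and $N\ge2^{16}$. The Chernoff bound shows that some key fits fewer than $pN/2$ locks with probability at most $Ne^{-\sqrt N/8}<1/2$. The probability that some $t$ keys all fit some $t$ locks is at most
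$$
N^{2t}p^{t^2}\le2^{t^2D/10-t^2D/8}=2^{-t^2D/40}<1/2.
$$
Thus some outcome has both properties. ∎

## B Proofs of the corollaries

*Proof of Corollary 1.* The upper bound is Theorem 1. For the lower bound, which follows the simulator argument of [JLR+23], take a deterministic MDP and a layer attaining (2). Place a reward of $1$ on one of the $\mathfrak C(\Pi)$ reached pairs, chosen uniformly. The best policy in $\Pi$ then has value $1$.

Run the learner for $n$ episodes and its output for one more. Each episode visits one pair in this layer, and the learner receives no other information before its first reward. So a reward is earned with probability at most $(n+1)/\mathfrak C(\Pi)$. Condition (1) requires this probability to be at least $\frac34\cdot\frac78>\frac12$. ∎

*Proof of Corollary 2.* Fix $H$ and $\varepsilon=1/8$, and write $G(C):=\ell D$. For $C\ge H$ and large $H$, we have
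$$
G(C)\asymp\frac{\log^2C}{\log\log C},\qquad\ell\ge1000,\qquad G(C+1)\le2G(C),\qquad G(H)\le H.
$$
Theorem 1 gives $\log n^*(C,H)=O(G(C))$. Importance weighting with uniformly random actions gives $\log n^*(C,H)=O(H)$.

For the converse, let $C'$ be the largest integer in $[H,C]$ with $G(C')\le H$. Then either $C'=C$ or $G(C')\ge H/2$. Theorem 2, applied with $C'$, yields a class with capacity at most $C$ and $|\Pi|\le2^H$. Its sample complexity is at least $2^{G(C')/1000}$, and $G(C')\ge\frac12\min\{H,G(C)\}$. ∎
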